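\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{parrafo}[theorem]{\unskip}
\numberwithin{equation}{theorem}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
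\newcommand{\df}[1]{\langle #1\rangle}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\mf}{\mathfrak}

\title{Witt kernels of purely inseparable extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/F$ be a finite purely inseparable field extension of characteristic $2$. The kernel $W(E/F)$ of the restriction map between the Witt rings of symmetric bilinear forms has been computed in special cases, such as modular extensions and extensions generated by two elements. We determine it for every $E/F$, by explicit equations in the ring of principal parts of $F$. We do the same for Milnor $K$-theory modulo $p$ in any characteristic $p$.

Next, we show that the description by Pfister forms which holds in the special cases fails in general. For extensions generated by three elements, and for extensions of exponent two, $W(E/F)$ need not be generated by Pfister forms, even if one adds all of its forms of dimension below a prescribed bound. Both thresholds are sharp.

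Finally, we give an extension for which the kernel on the graded Witt ring is strictly larger than the graded ideal associated with $W(E/F)$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent All fields in this paper have characteristic $p>0$, and $p=2$ whenever bilinear forms are involved. By a \emph{form} we mean a nondegenerate symmetric bilinear form.

\medskip

Let $W(F)$ be the Witt ring of forms over $F$, and let $IF$ be the ideal of even-dimensional forms. Its power $I^nF$ is generated by the \emph{Pfister forms} $\pf{a_1,\ldots,a_n}=\df{1,a_1}\otimes\cdots\otimes\df{1,a_n}$. The \emph{Witt kernel} of a field extension $E/F$ is the ideal
\[
W(E/F):=\ker\big(W(F)\to W(E)\big)
\]
of the forms that become metabolic over $E$. In any characteristic $p$, we write $k_n(F)=K_n^M(F)/p$ for Milnor $K$-theory modulo $p$ and $\Omega^n_F$ for the absolute differential $n$-forms. The kernels $k_n(E/F)$ and $\Omega^n(E/F)$ are defined in the same way.

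\medskip

These kernels vanish for separable extensions, so the basic problem is to find them when $E/F$ is purely inseparable. Hoffmann \cite{Hof06} solved it in exponent one, where $W(E/F)$ is generated by the forms $\df{1,c}$ with $c\in E^{*2}$. Dolphin and Hoffmann \cite{DH} treated function fields of hypersurfaces, including simple extensions, and Scully \cite{Scu} studied the corresponding kernels in Milnor $K$-theory. Sobiech \cite{Sob15} computed $W(E/F)$ for modular extensions, that is, for tensor products of simple ones. He later introduced annihilators of differential forms to handle certain non-modular extensions, among them all those generated by two elements \cite{Sob21}. For nonsingular \emph{quadratic} forms he obtained the kernel of an arbitrary purely inseparable extension \cite{Sob15}. The general bilinear case was left open; see the introductions of \cite{Sob21} and \cite{Sob22}.

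\medskip

Our first result gives the three kernels for every finite purely inseparable extension. An infinite one is the union of its finite subextensions, and its kernels are the unions of theirs. By a theorem of Pickert, every finite purely inseparable extension has a presentation of the following kind.

\begin{definition}\label{def: presentation}
A \emph{$p$-presentation} of a finite extension $E/F$ is an isomorphism
\[
E=F[x_1,\ldots,x_r]\cong F[X_1,\ldots,X_r]/(g_1,\ldots,g_r),\qquad
g_i=\sum_{\alpha\in\mathbb{N}_0^r}a_{i,\alpha}X^{p\alpha}\in F[X_1^p,\ldots,X_r^p].
\]
For each tuple $\ba=(\alpha_1,\ldots,\alpha_r)$ of multi-indices such that all the $a_{i,\alpha_i}$ are nonzero, we put
\[
w_{\ba}:=\prod_{i=1}^r a_{i,\alpha_i}x^{p\alpha_i}\in E,\qquad
s_{\ba}:=\{a_{1,\alpha_1},\ldots,a_{r,\alpha_r}\}\in k_r(F),
\]
and, if $p=2$, we put $\pi_{\ba}:=\pf{a_{1,\alpha_1},\ldots,a_{r,\alpha_r}}$.
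\end{definition}

For $p=2$, let $P_F=F\otimes_{F^2}F$ be the ring of principal parts of $F$ over $F^2$. Let $\kappa\colon W(F)\to P_F$ be Kato's embedding, which is given by $\kappa\df{a}=a^{-1}\otimes a$.

\begin{thmx}\label{thmA}
Let $E/F$ be a finite purely inseparable extension with a $p$-presentation as above.
\begin{enumerate}
\item An element $\omega\in\Omega^n_F$ lies in $\Omega^n(E/F)$ if and only if $\sum_{\ba}w_{\ba}\otimes(\omega\wedge\dlog s_{\ba})=0$ in $E\otimes_F\Omega^{n+r}_F$.
\item A class $\xi\in k_n(F)$ lies in $k_n(E/F)$ if and only if $\sum_{\ba}w_{\ba}\otimes\dlog(\xi\cdot s_{\ba})=0$ in $E\otimes_F\Omega^{n+r}_F$.
\item Let $p=2$. A form $\varphi$ lies in $W(E/F)$ if and only if $\sum_{\ba}w_{\ba}\otimes\kappa(\varphi\cdot\pi_{\ba})=0$ in $E\otimes_FP_F$.
\end{enumerate}
\end{thmx}

After expanding the $w_{\ba}$ in an $F$-basis of $E$, each condition becomes a finite system of linear equations with no reference to $E$. Part (1) extends the description by annihilators in \cite{DH} and \cite{Sob21}.

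Theorem \ref{thmA} describes the kernels by equations, whereas the earlier results list generators. It is natural to expect that $W(E/F)$ is always generated by Pfister forms, as it is in exponent one. Our main result shows that this is false, and that no generators of bounded dimension can repair it.

\begin{thmx}\label{thmB}
Let $m\geq2$ and $d_m:=2^{m-1}(2^m-1)$. There are a finite purely inseparable extension $E/F$ of characteristic $2$ and a form $\varphi\in W(E/F)$ of dimension $d_m$ with the following property: $\varphi$ does not belong to the ideal generated by the Pfister forms in $W(E/F)$ together with all the forms in $W(E/F)$ of dimension less than $d_m$. The extension can be chosen to be generated by three elements. It can also be chosen to have exponent two.
\end{thmx}

Combining this with the known cases, for which we include a short proof, we obtain the exact range in which Pfister forms suffice.

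\begin{corx}\label{corC}
Let $r,e\geq 1$.
\begin{enumerate}
\item The Witt kernel of every purely inseparable extension generated by $r$ elements is generated by Pfister forms if and only if $r\leq2$.
\item The Witt kernel of every purely inseparable extension of exponent at most $e$ is generated by Pfister forms if and only if $e=1$.
\end{enumerate}
\end{corx}

The construction works in every characteristic and gives a similar statement for Milnor $K$-theory.

\begin{thmx}\label{thmD}
For every prime $p$ and every $m\geq2$ there is a finite purely inseparable extension $E/F$ of characteristic $p$ such that the ideal $k_*(E/F)$ is not generated by its homogeneous elements that are sums of fewer than $m$ symbols. The extension can be chosen to be generated by three elements. It can also be chosen to have exponent two, with the failure occurring in $k_2(E/F)$.
\end{thmx}

The idea behind both theorems is the following. The kernel of $E\otimes_F\Omega^1_F\to\Omega^1_E$ is a subspace which need not be defined over $F$. We arrange that, modulo some auxiliary parameters, it is a generic isotropic subspace for a symplectic form. The differential form of lowest degree that dies in $E$ is then an invariant of the symplectic group, and it is far from decomposable. To realize such a subspace by a field extension we use the mutations from the theory of cluster varieties \cite{FG}.

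\medskip

Witt kernels in characteristic $2$ are usually approached by first computing the kernel on the graded Witt ring, which is $k_*(E/F)$ by Kato's theorem, and then lifting its generators. Our last result shows that this method cannot succeed in general. In particular, part (3) of Theorem \ref{thmA} is not obtained by lifting part (2).

\begin{thmx}\label{thmE}
There are a finite purely inseparable extension $E/F$ of characteristic $2$ and exponent two, and a form $\varphi\in I^2F$, such that $\varphi_E\in I^3E$ but no element of $\varphi+I^3F$ lies in $W(E/F)$.
\end{thmx}

\subsection{Organization}
Section \ref{sec: preliminaries} fixes the notation and recalls the embedding $\kappa$. Theorem \ref{thmA} is proved in Section \ref{sec: kernels}. In Section \ref{sec: pfister} we recover the cases of exponent one and of two generators. Section \ref{sec: generic} contains the main construction and the proofs of Theorem \ref{thmD} (see Theorem \ref{thm: milnor}), Theorem \ref{thmB} (see Theorem \ref{thm: witt}) and Corollary \ref{corC}. Section \ref{sec: graded} is devoted to Theorem \ref{thmE}.

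\section{Preliminaries}\label{sec: preliminaries}

In \S\ref{sub: forms} we recall the link between Milnor $K$-theory and differential forms. In \S\ref{sub: principal} we describe the rings of principal parts in characteristic $2$, and in \S\ref{sub: witt} we embed the Witt ring into them.

\subsection{Differential forms and Milnor $K$-theory}\label{sub: forms}
Let $\Omega^*_F$ be the exterior algebra of $\Omega^1_{F/\Fp}$. Elements of $F$ are $p$-independent if and only if their differentials are linearly independent. There is a homomorphism of graded rings
\[
\dlog\colon k_*(F)\to\Omega^*_F,\qquad \{a_1,\ldots,a_n\}\mapsto\frac{da_1}{a_1}\wedge\cdots\wedge\frac{da_n}{a_n}.
\]

\begin{theorem}[Bloch--Gabber--Kato, {\cite[Theorem 2.1]{BK}}]\label{thm: BGK}
The map $\dlog$ is injective for every field of characteristic $p$.
\end{theorem}

Thus $\xi\in k_n(E/F)$ if and only if $\dlog\xi\in\Omega^n(E/F)$. We shall also use an elementary fact: if $\theta_1,\ldots,\theta_r$ are linearly independent vectors, then the ideal they generate in the exterior algebra is the annihilator of $\theta_1\wedge\cdots\wedge\theta_r$.

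\subsection{Principal parts}\label{sub: principal}
Let $p=2$ and let $F^2\subset F'\subset F$ be an intermediate field. We put
\[
P_{F/F'}:=F\otimes_{F'}F,\qquad P_F:=P_{F/F^2},\qquad \delta(a):=1\otimes a+a\otimes1,
\]
and we regard $P_{F/F'}$ as an $F$-algebra through the left factor. Let $J$ be the kernel of the multiplication map $P_{F/F'}\to F$. It is generated by the elements $\delta(a)$, and all its elements have square zero. If $B$ is a $2$-basis of $F$ over $F'$, then
\begin{equation}\label{eq: truncated}
P_{F/F'}=F[\varepsilon_b: b\in B]/(\varepsilon_b^2: b\in B),\qquad \varepsilon_b=\delta(b).
\end{equation}
Hence $\delta(a)\mapsto da$ identifies the graded ring $\bigoplus_n J^n/J^{n+1}$ with $\Omega^*_{F/F'}$. For $z\in J^n$ we denote by $\ini_n(z)\in\Omega^n_{F/F'}$ its class modulo $J^{n+1}$. These identifications are compatible with extensions of the pair $F'\subset F$.

If $F''=F'(a_1,\ldots,a_\ell)$, then $\delta(F'')$ lies in the ideal generated by $\delta(a_1),\ldots,\delta(a_\ell)$, and the quotient of $P_{F/F'}$ by this ideal is $P_{F/F''}$.

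\subsection{Bilinear forms}\label{sub: witt}
Let $p=2$. Every form is the orthogonal sum of an anisotropic form and a metabolic one, and anisotropic forms are diagonalizable \cite[Chapter I]{EKM}. The form $\df{a_1,\ldots,a_d}$ is anisotropic if and only if the $a_i$ are linearly independent over $F^2$. The following embedding appears in Kato's work \cite{Kato}; see also \cite{Dotto}. We recall the proof.

\begin{proposition}\label{prop: kappa}
There is an injective ring homomorphism $\kappa\colon W(F)\to P_F$, natural in $F$, such that $\kappa\df{a}=a^{-1}\otimes a$.
\end{proposition}

\begin{proof}
Let $(V,b)$ be a form and put $Q(v)=b(v,v)$. The map $Q$ is additive and $Q(\lambda v)=\lambda^2Q(v)$, so $v\otimes w\mapsto Q(v)\otimes Q(w)$ defines an additive map $V\otimes_FV\to P_F$. Let $\kappa(b)$ be the image of the tensor $\sum_i v_i^\vee\otimes v_i$, where $(v_i)$ is a basis and $(v_i^\vee)$ is the dual basis with respect to $b$. This tensor does not depend on the basis, and $\kappa$ is additive on orthogonal sums.

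If $b$ is metabolic, choose the basis so that it extends a basis of a subspace $L=L^\perp$. For each $i$, one of $v_i$ and $v_i^\vee$ lies in $L$, and therefore $\kappa(b)=0$. So $\kappa$ is defined on $W(F)$. It satisfies $\kappa\df{a}=a^{-1}\otimes a$, and hence it is multiplicative. Finally, if $a_1,\ldots,a_d$ are linearly independent over $F^2$ and $d>0$, then $\sum a_i^{-1}\otimes a_i\neq0$.
\end{proof}

Note that $\kappa\pf{a}=a^{-1}\delta(a)$. It follows that $\kappa(I^nF)\subset J^n$ and that
\[
\ini_n\kappa\pf{a_1,\ldots,a_n}=\dlog\{a_1,\ldots,a_n\}.
\]
Kato's theorem \cite{Kato} states that $\pf{a_1,\ldots,a_n}\mapsto\{a_1,\ldots,a_n\}$ induces an isomorphism $I^nF/I^{n+1}F\cong k_n(F)$. In the proofs it is needed only for Corollary \ref{cor: curve}.

\section{The kernels of a purely inseparable extension}\label{sec: kernels}

In this section we prove Theorem \ref{thmA}. We recall in \S\ref{sub: presentations} why $p$-presentations exist. We then treat differential forms in \S\ref{sub: kernel omega} and bilinear forms in \S\ref{sub: kernel witt}.

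\subsection{Normal generating sequences}\label{sub: presentations}
The next result is due to Pickert \cite{Pickert}; see also \cite{Rasala}. An account in the setting of local rings is given in \cite[\S4.1]{dBS}.

\begin{theorem}\label{thm: pickert}
Let $E/F$ be a finite purely inseparable extension, and let $r$ be its minimal number of generators. There are generators $x_1,\ldots,x_r$ and powers $q_1\geq\cdots\geq q_r>1$ of $p$ such that, for all $i$,
\[
[F(x_1,\ldots,x_i):F(x_1,\ldots,x_{i-1})]=q_i\qquad\text{and}\qquad x_i^{q_i}\in F[x_1^{q_i},\ldots,x_{i-1}^{q_i}].
\]
\end{theorem}

By counting dimensions, these $r$ relations define $E$, so they form a $p$-presentation. For the rest of the section we fix a $p$-presentation of $E/F$, and we use the notation of Definition \ref{def: presentation}.

\subsection{Differential forms}\label{sub: kernel omega}
For $i=1,\ldots,r$ put
\[
\theta_i:=\sum_\alpha x^{p\alpha}\otimes da_{i,\alpha}\in E\otimes_F\Omega^1_F.
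\]

\begin{lemma}\label{lem: theta}
The elements $\theta_1,\ldots,\theta_r$ form a basis of the kernel of $E\otimes_F\Omega^1_F\to\Omega^1_E$.
\end{lemma}

\begin{proof}
The ideal $\mf m=(g_1,\ldots,g_r)$ of $F[X]$ is maximal of height $r$, so the $g_i$ give a basis of $\mf m/\mf m^2$. The field $E$ is separable over $\Fp$. Hence, by \cite[Theorems 25.2 and 26.9]{Mat}, the sequence
\[
0\to\mf m/\mf m^2\to (E\otimes_F\Omega^1_F)\oplus\bigoplus_j E\,dX_j\to\Omega^1_E\to0
\]
is exact. Since $g_i$ is a polynomial in the $X_j^p$, its image in the middle term is $\theta_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}, parts (1) and (2)]
By Lemma \ref{lem: theta}, the kernel of $E\otimes_F\Omega^*_F\to\Omega^*_E$ is the ideal generated by the $\theta_i$. This ideal is the annihilator of
\[
\theta_1\wedge\cdots\wedge\theta_r=\sum_{\ba}w_{\ba}\otimes\dlog s_{\ba},
\]
which proves (1). Part (2) follows from (1) and Theorem \ref{thm: BGK}.
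\end{proof}

\begin{example}\label{ex: exponent one}
Let $E=K(h_1^{1/p},\ldots,h_r^{1/p})$, where $h_1,\ldots,h_r\in K$ are $p$-independent. Then $\omega\in\Omega^*_K$ dies in $E$ if and only if $\omega\wedge dh_1\wedge\cdots\wedge dh_r=0$, that is, if and only if $\omega$ lies in the ideal generated by the $dh_i$.
\end{example}

\subsection{Bilinear forms}\label{sub: kernel witt}
Let $p=2$ and $A:=E\otimes_FP_F=E\otimes_{F^2}F$. Since $g_i(x)=0$, we have
\[
\Theta_i:=\sum_\alpha x^{2\alpha}\,\delta(a_{i,\alpha})=\sum_\alpha x^{2\alpha}\otimes a_{i,\alpha}\qquad\text{in }E\otimes_{F^2}F.
\]

\begin{proposition}\label{prop: kernel principal parts}
The kernel of the natural map $A\to P_E$ is the ideal $(\Theta_1,\ldots,\Theta_r)$. This ideal is the annihilator of the product $\Theta_1\cdots\Theta_r$.
\end{proposition}

\begin{proof}
Applying the presentation of $E$ to the right factor, we get
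\[
E\otimes_{F^2}E=A[X_1,\ldots,X_r]\Big/\Big(\sum_\alpha(1\otimes a_{i,\alpha})X^{2\alpha}: 1\leq i\leq r\Big).
\]
As $E^2=F^2[x_1^2,\ldots,x_r^2]$, the ring $P_E$ is the quotient of this ring by the relations $X_j^2=x_j^2\otimes1$. These relations turn the $i$-th equation into $\Theta_i$. Therefore
\[
P_E=\big(A/(\Theta_1,\ldots,\Theta_r)\big)[X_1,\ldots,X_r]\big/\big(X_j^2-x_j^2\otimes1:1\leq j\leq r\big).
\]
This is a free module over $A/(\Theta_1,\ldots,\Theta_r)$ with a basis containing $1$, and the first assertion follows.

By \eqref{eq: truncated} we have $A=E[\varepsilon_b:b\in B]/(\varepsilon_b^2)$, where $B$ is a $2$-basis of $F$. Choose a finite subset $B_0\subset B$ such that the $\Theta_i$ lie in the subalgebra $A_0$ generated by the $\varepsilon_b$ with $b\in B_0$. The $\Theta_i$ have no constant term, and their linear parts are the $\theta_i$, which are independent by Lemma \ref{lem: theta}. So we can complete them to a system of $|B_0|$ generators of the maximal ideal of $A_0$. These generators have square zero. They define a surjection from $E[T_1,\ldots,T_{|B_0|}]/(T_j^2)$ onto $A_0$, which is an isomorphism because the dimensions agree. Hence
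\[
A\cong E[T_1,\ldots,T_r]/(T_1^2,\ldots,T_r^2)\otimes_EA'
\]
for some $E$-algebra $A'$, with $\Theta_i$ corresponding to $T_i$. In this ring the annihilator of $T_1\cdots T_r$ is $(T_1,\ldots,T_r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}, part (3)]
By Proposition \ref{prop: kappa}, $\varphi\in W(E/F)$ if and only if $\kappa(\varphi)$ maps to zero in $P_E$. By Proposition \ref{prop: kernel principal parts}, this means that $\kappa(\varphi)\Theta_1\cdots\Theta_r=0$ in $A$. Since $\delta(a)=a\,\kappa\pf{a}$, we have $\Theta_1\cdots\Theta_r=\sum_{\ba}w_{\ba}\otimes\kappa(\pi_{\ba})$.
\end{proof}

\section{Witt kernels generated by Pfister forms}\label{sec: pfister}

Here we prove the positive half of Corollary \ref{corC}. The kernels in question were computed in \cite{Hof06}, \cite{DH} and \cite{Sob21}. We derive them from a single proposition so that the corollary is self-contained. The last step of its proof is the description of Pfister forms by unital linear forms in \cite[\S3]{GP}.

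\begin{proposition}\label{prop: pfister}
Let $p=2$, let $F^2\subset F'\subset F$, and let $\kappa'\colon W(F)\to P_{F/F'}$ be the map induced by $\kappa$.
\begin{enumerate}
\item The kernel of $\kappa'$ is the ideal $\mf b$ generated by the forms $\pf{c}$ with $c\in F'^*$.
\item Let $F'\subset F''\subset F$ with $[F'':F']=2^\ell$. Then $\{\varphi:\kappa'(\varphi)\delta(F'')=0\}$ is the ideal generated by $\mf b$ and the forms $\pf{a_1,\ldots,a_\ell}$ such that $F''=F'(a_1,\ldots,a_\ell)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): Clearly $\kappa'(\mf b)=0$. Given $\varphi$, write $\varphi\equiv\df{u_1,\ldots,u_d}$ modulo $\mf b$ with $d$ minimal. Suppose that $\sum c_iu_i=0$ is a nontrivial relation over $F'$. Replacing $u_i$ by $c_iu_i$ whenever $c_i\neq0$ does not change the class modulo $\mf b$, and it produces an isotropic form. This contradicts the minimality of $d$. So the $u_i$ are linearly independent over $F'$, and $\kappa'(\varphi)=\sum u_i^{-1}\otimes u_i$ is nonzero unless $d=0$.

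\medskip

(2): The given generators satisfy the condition, because $\delta(F'')\subset(\delta(a_1),\ldots,\delta(a_\ell))$ and $\delta(a_i)^2=0$. Conversely, let $\varphi$ satisfy it. Take $u_1,\ldots,u_d$ as above and put $z=\kappa'(\varphi)$.

On $D=\sum F'u_i\subset F$ consider the $F'$-bilinear form $\beta$ for which the $u_i$ are orthogonal and $\beta(u_i,u_i)=u_i^2$. Then $\beta(v,v)=v^2$ for all $v\in D$, so $\beta$ is anisotropic. The basis dual to $(u_i)$ is $(u_i^{-1})$. Thus $z\in D\otimes_{F'}D$ is the tensor associated with $\beta$, and $z=\sum w_i^{-1}\otimes w_i$ for every orthogonal basis $(w_i)$ of $D$.

For $a\in F''$ we have $\sum au_i^{-1}\otimes u_i=\sum u_i^{-1}\otimes au_i$. This shows first that $aD\subset D$, and then that multiplication by $a$ is self-adjoint for $\beta$. Hence $D$ is an orthogonal sum of lines $F''u$.

On such a line we choose $a_1,\ldots,a_\ell\in F''$ inductively. If $L=F'(a_1,\ldots,a_j)\neq F''$, take $a_{j+1}\neq0$ with $a_{j+1}u\perp Lu$. Then $a_{j+1}\notin L$. By self-adjointness $La_{j+1}u\perp Lu$, and multiplication by $a_{j+1}$ multiplies $\beta$ by $a_{j+1}^2\in F'$. It follows that the products of $u$ by the squarefree monomials in $a_1,\ldots,a_\ell$ form an orthogonal basis of $F''u$. So $z$ is a sum of elements $\kappa'(\df{u}\pf{a_1,\ldots,a_\ell})$, and we conclude by (1).
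\end{proof}

\begin{corollary}\label{cor: positive}
Let $E/F$ be a purely inseparable extension of characteristic $2$ which has exponent one or is generated by two elements. Then $W(E/F)$ is generated by Pfister forms.
\end{corollary}

\begin{proof}
In exponent one, the map $P_{F/E^2}\to P_E$ is injective. So we can apply Proposition \ref{prop: pfister}(1) with $F'=E^2$.

In the other case we use Theorem \ref{thm: pickert}, with $r=1$ or $r=2$. Put $c=x_1^{q_1}\in F\setminus F^2$ and $F'=F^2(c)$. Then $\Theta_1=\delta(c)$, and its annihilator in $P_F$ is the kernel of $P_F\to P_{F/F'}$. If $r=1$, then $W(E/F)=\ker\kappa'$ by Proposition \ref{prop: kernel principal parts}, and Proposition \ref{prop: pfister}(1) applies again.

If $r=2$, write $x_2^{q_2}=\sum_{0\leq j<q_1/q_2}a_jx_1^{q_2j}$ with $a_j\in F$. Then $\Theta_2=\sum_j x_1^{q_2j}\delta(a_j)$, and the powers of $x_1$ in this sum are linearly independent over $F$. Hence $\varphi\in W(E/F)$ if and only if $\kappa'(\varphi)\delta(a_j)=0$ for all $j$. We apply Proposition \ref{prop: pfister}(2) to the field $F''$ generated over $F'$ by the $a_j$.
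\end{proof}

\section{Extensions with a generic isotropic kernel}\label{sec: generic}

This section contains the main construction. In \S\ref{sub: mutations} we build extensions whose kernels are governed by the orbit of an exterior vector under a finite group. In \S\ref{sub: symplectic} we analyze this orbit for the symplectic group. We apply the result to Milnor $K$-theory in \S\ref{sub: milnor} and to the Witt ring in \S\ref{sub: witt examples}.

\medskip

Fix a prime $p$ and an integer $m\geq2$, and let $F_0=\Fp(a_1,b_1,\ldots,a_m,b_m)$ be a rational function field. Let $M$ be the free abelian group with basis $e_1,f_1,\ldots,e_m,f_m$. We give it the alternating form with $\langle e_i,f_j\rangle=\delta_{ij}$ and $\langle e_i,e_j\rangle=\langle f_i,f_j\rangle=0$. Put $U=M/pM$. Sending $e_i$ to $da_i/a_i$ and $f_i$ to $db_i/b_i$, we identify $\Omega^*_{F_0}$ with $F_0\otimes\ext^*U$. For $v\in M$ and a scalar $s$, we consider the transvection
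\[
\tau_v(s)\colon u\mapsto u+s\langle v,u\rangle v .
\]

\subsection{Mutations}\label{sub: mutations}
Let $G\subset\Sp(U)$ be a subgroup generated by transvections $\tau_v(1)$, with $v$ in some subset $S\subset M$. Write each element of the finite group $G$ as a product of these generators, and concatenate the resulting words. We obtain $v_1,\ldots,v_N\in S$ such that
\[
G=\big\{\tau_{v_1}(\lambda_1)\cdots\tau_{v_N}(\lambda_N):\lambda\in\{0,1\}^N\big\}.
\]

\begin{parrafo}\label{par: parameters}
\textit{The parameters.} We define fields $F_0\subset F\subset K$ and elements $t_1,\ldots,t_N\in K$ in one of the following two ways.
\begin{enumerate}[(I)]
\item The $t_j$ are indeterminates, $T=\{t_1,\ldots,t_N\}$ and $C=\{t_1^p,\ldots,t_N^p\}$.
\item $t$ is an indeterminate, $t_j=t^{2^{j-1}}$, $T=\{t\}$ and $C=\{t^q\}$, where $q\geq2^N$ is a power of $p$.
\end{enumerate}
In both cases we put $K=F_0(T)$ and $F=F_0(C)$. We denote by a bar the homomorphisms of graded algebras
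\[
\Omega^*_K\to K\otimes\ext^*U\qquad\text{and}\qquad\Omega^*_F\to F\otimes\ext^*U
\]
which fix $U$ and kill the differentials of the elements of $T$ and of $C$, respectively. As $C\subset K^p$, the image of $\omega\in\Omega^*_F$ in $\Omega^*_K$ is $\bar\omega$.
\end{parrafo}

We define group homomorphisms $y_j\colon M\to K^*$ by $y_0(e_i)=a_i$, $y_0(f_i)=b_i$ and
\[
y_j(u)=y_{j-1}(u)\,\big(1+t_j\,y_{j-1}(v_j)\big)^{\langle v_j,u\rangle}\qquad(1\leq j\leq N).
\]
These are the mutations of \cite{FG}, with a parameter inserted. The factor in parentheses is nonzero. In case (I) this holds because $t_j$ is transcendental over $F_0(t_1,\ldots,t_{j-1})$. In case (II) it holds because, by induction, all the $y_{j-1}(u)$ have $t$-adic order $0$. We put
\[
y:=y_N,\qquad s_j:=\frac{t_j\,y_{j-1}(v_j)}{1+t_j\,y_{j-1}(v_j)},\qquad g:=\tau_{v_1}(s_1)\cdots\tau_{v_N}(s_N)\in\Sp(K\otimes U).
\]

\begin{lemma}\label{lem: mutations}
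With this notation, the following hold.
\begin{enumerate}
\item $\overline{\dlog y(u)}=g(u)$ for all $u\in M$.
\item The monomials $s^\beta=s_1^{\beta_1}\cdots s_N^{\beta_N}$ with $\beta\in\{0,1\}^N$ are linearly independent over $F$.
\item Let $\Delta\in\ext^rU$ and $\omega,\eta\in F\otimes\ext^*U$. Then $\omega\wedge g\Delta=\eta$ if and only if $\omega\wedge\gamma\Delta=\eta$ for all $\gamma\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): The bar kills $dt_j$, so
\[
\overline{\dlog y_j(u)}=\overline{\dlog y_{j-1}(u)}+s_j\langle v_j,u\rangle\,\overline{\dlog y_{j-1}(v_j)}.
\]
By induction on $j$, the left side equals $\tau_{v_1}(s_1)\cdots\tau_{v_j}(s_j)(u)$.

\medskip

(2): In case (I), induction gives $F_0(s_1,\ldots,s_j)=F_0(t_1,\ldots,t_j)$. So the $s_j$ are algebraically independent over $F_0$, and $F=F_0K^p=F_0(s_1^p,\ldots,s_N^p)$. The assertion follows. In case (II), $s^\beta$ has $t$-adic order $\sum\beta_j2^{j-1}$. These orders are distinct modulo $q$, while every element of $F^*$ has order divisible by $q$.

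\medskip

(3): Since $v\wedge v=0$, the action of $\tau_v(s)$ on $\ext^rU$ is a polynomial of degree at most one in $s$. Hence there are $\Delta_\beta\in\ext^rU$ such that
\[
\tau_{v_1}(\lambda_1)\cdots\tau_{v_N}(\lambda_N)\Delta=\sum_{\beta\in\{0,1\}^N}\lambda^\beta\Delta_\beta
\]
for arbitrary scalars $\lambda_j$. By (2), the equation $\omega\wedge g\Delta=\eta$ is equivalent to the system $\omega\wedge\Delta_0=\eta$ and $\omega\wedge\Delta_\beta=0$ for $\beta\neq0$. A polynomial of degree at most one in each variable is determined by its values on $\{0,1\}^N$. So the same system is equivalent to the equations indexed by $G$.
\end{proof}

Now let $u_1,\ldots,u_r\in M$ be linearly independent modulo $p$. We put $\Delta:=u_1\wedge\cdots\wedge u_r\in\ext^rU$ and
\[
E:=K\big(T^{1/p},\,y(u_1)^{1/p},\ldots,y(u_r)^{1/p}\big).
\]
The extension $E/F$ is finite and purely inseparable. It has exponent two in case (I), and it is generated by $r+1$ elements in case (II).

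\begin{proposition}\label{prop: orbit}
The elements of $T$ together with $y(u_1),\ldots,y(u_r)$ are $p$-independent in $K$. Moreover:
\begin{enumerate}
\item $\omega\in\Omega^*_K$ dies in $E$ if and only if $\bar\omega\wedge g\Delta=0$.
\item $\omega\in\Omega^*_F$ dies in $E$ if and only if $\bar\omega\wedge\gamma\Delta=0$ for all $\gamma\in G$.
\end{enumerate}
\end{proposition}

\begin{proof}
The vectors $g(u_i)$ are linearly independent, so Lemma \ref{lem: mutations}(1) gives the $p$-independence. Then (1) follows from Example \ref{ex: exponent one}, and (2) follows from (1) and Lemma \ref{lem: mutations}(3).
\end{proof}

\subsection{The annihilator of the isotropic subspaces}\label{sub: symplectic}
The group $\Sp(U)$ is generated by transvections. By Witt's theorem, it acts transitively on the isotropic subspaces of a given dimension \cite[Chapter III]{Artin}. For the rest of this section, unless we say otherwise, we take
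\[
G=\Sp(U),\qquad 2\leq r\leq m,\qquad u_i=e_i\quad(1\leq i\leq r).
\]
Up to scalars, the vectors $\gamma\Delta$ are then the \emph{isotropic $r$-vectors}, that is, the products of the bases of the $r$-dimensional isotropic subspaces of $U$.

We put $h=m-r+1$ and $n=2h$. We also put $\sigma_i=e_i\wedge f_i$ and $\sigma_I=\bigwedge_{i\in I}\sigma_i$ for $I\subset[m]=\{1,\ldots,m\}$, and
\[
\sigma:=\sum_i\sigma_i,\qquad\sigma^{[h]}:=\sum_{|I|=h}\sigma_I .
\]

\begin{lemma}\label{lem: isotropic}
The element $\sigma^{[h]}$ annihilates all the isotropic $r$-vectors. Conversely, suppose that $\omega\in F\otimes\ext^jU$ annihilates all of them. Then $\omega=0$ if $j<n$, and $\omega\in F\sigma^{[h]}$ if $j=n$.
\end{lemma}

\begin{proof}
Every subset of $[m]$ with $h$ elements meets $\{1,\ldots,r\}$, so $\sigma^{[h]}\wedge\Delta=0$. The transvections $\tau_v(1)$ act on $\ext^*M$ and fix $\sigma$. Hence they fix $\sigma^{[h]}=\sigma^h/h!$. So $\sigma^{[h]}$ is invariant under $G$, and the first assertion follows.

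For the converse, choose $r$ of the pairs $\{e_i,f_i\}$ and one vector from each. The product of these vectors is an isotropic $r$-vector. Multiplication by a monomial sends distinct monomials to zero or to distinct monomials, up to sign. So every monomial occurring in $\omega$ annihilates all these products. This means that the basis vectors missing from it belong to at most $r-1$ pairs. Therefore $j\geq2m-2(r-1)=n$ if $\omega\neq0$, and for $j=n$ we have $\omega=\sum_{|I|=h}c_I\sigma_I$.

Now take $i\neq i'$ and a set $I_0\subset[m]\setminus\{i,i'\}$ with $r-2$ elements. Let $e_{I_0}$ be the product of the $e_l$ with $l\in I_0$, and consider the isotropic $r$-vector
\[
(e_i+e_{i'})\wedge(f_i-f_{i'})\wedge e_{I_0}=(\sigma_i-\sigma_{i'}+e_{i'}\wedge f_i-e_i\wedge f_{i'})\wedge e_{I_0}.
\]
The product of $\sigma_I$ with this vector vanishes unless $I\subset I_1:=[m]\setminus I_0$. Such an $I$ omits exactly one element of $I_1$. So it contains $i$ or $i'$, and $\sigma_I$ annihilates the two mixed terms. We obtain $c_{I_1\setminus\{i\}}=c_{I_1\setminus\{i'\}}$. Any two subsets of size $h$ are connected by exchanges of this kind, so all the $c_I$ are equal.
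\end{proof}

\subsection{Milnor $K$-theory}\label{sub: milnor}
Consider the class
\[
\xi:=\sum_{|I|=h}\ \prod_{i\in I}\{a_i,b_i\}\in k_n(F),\qquad\text{so that}\qquad\dlog\xi=\sigma^{[h]} .
\]

\begin{theorem}\label{thm: milnor}
Let $r=2$ or $r=m$. Then $\xi\in k_n(E/F)$, but $\xi$ does not belong to the ideal generated by the homogeneous elements of $k_*(E/F)$ that are sums of fewer than $m$ symbols.
\end{theorem}

\begin{proof}
By Proposition \ref{prop: orbit}, Lemma \ref{lem: isotropic} and Theorem \ref{thm: BGK}, we have $\xi\in k_n(E/F)$. Let $\mf a\subset k_*(F)$ be the ideal of the classes $\zeta$ such that $\overline{\dlog\zeta}$ has no component of degree at most $n$. Since $\xi\notin\mf a$, it is enough to show that $\mf a$ contains every $\zeta\in k_j(E/F)$ which is a sum of fewer than $m$ symbols.

This is trivial for $j>n$, and it follows from Lemma \ref{lem: isotropic} for $j<n$. For $j=n$, the same lemma gives $\overline{\dlog\zeta}=\lambda\sigma^{[h]}$ with $\lambda\in F$. This element is a sum of fewer than $m$ decomposable vectors.

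If $r=m$, then $\sigma^{[h]}=\sigma$ is a bivector of rank $2m$, so $\lambda=0$. If $r=2$, we use the isomorphism $\ext^{2m-2}U\cong\ext^2U^*$ given by a volume element. It preserves decomposability, and it takes $\sigma^{[m-1]}$ to a bivector of rank $2m$. So $\lambda=0$ in this case too.
\end{proof}

Theorem \ref{thmD} follows. For three generators we take $r=2$ in case (II). For exponent two we take $r=m$ in case (I), where $n=2$.

\subsection{The Witt ring}\label{sub: witt examples}
In this subsection $p=2$ and $r=2$, so that $n=2m-2$. Let $F'=F^2(C)$. The $a_i$ and $b_i$ form a $2$-basis of $F$ over $F'$. So the graded ring of $P':=P_{F/F'}$ for the powers of its ideal $J$ is $F\otimes\ext^*U$. As before, $\kappa'\colon W(F)\to P'$ is the map induced by $\kappa$.

We first bound the dimension of a form from below in terms of its initial term.

\begin{lemma}\label{lem: dimension}
Let $\psi$ be a form over $F$ such that $\kappa'(\psi)\in J^n$ and $\ini_n\kappa'(\psi)=\lambda\sigma^{[m-1]}$ with $\lambda\neq0$. Then $\dim\psi\geq d_m=2^{m-1}(2^m-1)$.
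\end{lemma}

\begin{proof}
We may assume that $\psi=\df{w_1,\ldots,w_d}$ is anisotropic. Then $z=\kappa'(\psi)$ belongs to $V:=\sum_iF\otimes w_i$, which is an $F$-subspace of $P'$ of dimension at most $d$.

Let $\partial_1,\ldots,\partial_{2m}$ be the partial derivatives of $F$ over $F'$ with respect to the $a_i$ and the $b_i$. Each $\partial_l\otimes1$ is a derivation of $P'$ which preserves $V$. In the coordinates \eqref{eq: truncated} it acts as $\partial_l$ on the coefficients, it sends $\varepsilon_l$ to $1$, and it sends the other $\varepsilon$'s to $0$. Hence it maps $J^j$ into $J^{j-1}$, and it induces the contraction with $\partial_l$ on the graded ring. Applying products of these operators to $z$, we see that the graded space of $V$ contains all the iterated contractions of $\sigma^{[m-1]}$. So $d$ is at least the dimension of their span.

Replacing each monomial of $\ext^*U$ by the complementary one turns contractions into multiplications, and it turns $\sigma^{[m-1]}$ into $\sigma$. There are no signs, since $p=2$. The dimension of the span is therefore the rank of multiplication by $\sigma$ on $\ext^*U$.

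This operator has square zero. The complex it defines is the tensor product of the $m$ complexes $(\ext^*\langle e_i,f_i\rangle,\sigma_i)$, each of which has dimension $4$ and homology of dimension $2$. So its homology has dimension $2^m$, and the rank is $(4^m-2^m)/2=d_m$.
\end{proof}

Now consider the Witt class
\[
\varphi:=\sum_{i=1}^m\ \prod_{j\neq i}\pf{a_j,b_j}\in I^nF,\qquad\text{so that}\qquad\ini_n\kappa(\varphi)=\sigma^{[m-1]} .
\]
A squarefree monomial in the $a_j$ and $b_j$ which involves exactly $l$ of the pairs occurs $m-l$ times in the expansion of $\varphi$. So $\varphi$ is represented by a diagonal form of dimension
\[
\sum_{m-l\text{ odd}}\binom ml3^l=\frac{4^m-2^m}{2}=d_m .
\]

\begin{theorem}\label{thm: witt}
The form $\varphi$ lies in $W(E/F)$. It does not belong to the ideal generated by the Pfister forms in $W(E/F)$ and the forms in $W(E/F)$ of dimension less than $d_m$.
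\end{theorem}

\begin{proof}
We have $E^2=K^2(T,y(e_1),y(e_2))\subset K$. By Proposition \ref{prop: orbit}, $K$ has a $2$-basis over $E^2$ with $2m-2=n$ elements. So the $(n+1)$-th power of the ideal $J$ of $P_{K/E^2}$ is zero. The image of $\kappa(\varphi)$ in $P_{K/E^2}$ lies in the $n$-th power, and its initial term is the image of $\sigma^{[m-1]}$ in $\Omega^n_{K/E^2}$. This initial term vanishes by Lemma \ref{lem: isotropic}, Proposition \ref{prop: orbit} and Example \ref{ex: exponent one}. Hence $\kappa(\varphi)$ maps to zero in $P_{K/E^2}$, and therefore in $P_E$. This proves that $\varphi\in W(E/F)$.

Let $\mf a$ be the ideal of the forms $\psi$ such that $\kappa'(\psi)\in J^{n+1}$ in $P'$. It contains $I^{n+1}F$, and it does not contain $\varphi$.

Let $\psi\in W(E/F)$. Since $F'\subset E^2$, the map $P_F\to P_E$ factors through $P'$, and $\kappa'(\psi)$ maps to zero in $P_E$. So, whenever $\kappa'(\psi)\in J^j$, its initial term $\ini_j\kappa'(\psi)\in F\otimes\ext^jU$ dies in $\Omega^j_E$. By Proposition \ref{prop: orbit} and Lemma \ref{lem: isotropic}, we obtain
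\[
\kappa'(\psi)\in J^n\qquad\text{and}\qquad\ini_n\kappa'(\psi)=\lambda\sigma^{[m-1]}\quad\text{for some }\lambda\in F.
\]
If $\dim\psi<d_m$, then $\lambda=0$ by Lemma \ref{lem: dimension}, so $\psi\in\mf a$.

Finally, a Pfister form either lies in $I^{n+1}F$ or has dimension at most $2^{2m-2}<d_m$. So all the proposed generators belong to $\mf a$, while $\varphi$ does not.
\end{proof}

Cases (II) and (I) of Theorem \ref{thm: witt} give the two extensions in Theorem \ref{thmB}. Together with Corollary \ref{cor: positive}, this proves Corollary \ref{corC}.

\begin{example}\label{ex: albert}
For $m=2$ a smaller group suffices, and the extension can be written down in a few lines. Let $F=\mathbb{F}_2(a_1,b_1,a_2,b_2,c_1,c_2,c_3)$ and $t_j=\sqrt{c_j}$. Put
\[
b'=b_1(1+t_1a_1),\qquad a'=\frac{a_1}{1+t_2b'},\qquad b''=b'(1+t_3a'),
\]
\[
E=F\big(c_1^{1/4},\,c_2^{1/4},\,c_3^{1/4},\,\sqrt{a'a_2},\,\sqrt{b''b_2}\,\big).
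\]
This is case (I) for $G=\SL_2(\mathbb{F}_2)$ acting on $\langle e_1,f_1\rangle$, with $(v_1,v_2,v_3)=(e_1,f_1,e_1)$, $u_1=e_1+e_2$ and $u_2=f_1+f_2$. We have
\[
\gamma\Delta=\sigma+\gamma e_1\wedge f_2+e_2\wedge\gamma f_1 .
\]
The sum of these vectors over the subgroup of order $3$ is $\sigma$, and $G$ spans the algebra of $2\times2$ matrices. So they span a hyperplane of $\ext^2U$, which is the span of all the isotropic $2$-vectors. The proof of Theorem \ref{thm: witt} therefore applies. The Albert form $\df{a_1,b_1,a_1b_1,a_2,b_2,a_2b_2}$ becomes metabolic over $E$, and it is not in the ideal generated by the Pfister forms that become metabolic over $E$.
\end{example}

Over the smaller field $F_0$ the kernels have a very simple shape. The following corollary should be compared with the results of \cite{DH} and \cite{Scu} on hypersurfaces. We allow $p$ to be arbitrary again.

\begin{corollary}\label{cor: curve}
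Let $r=2$ in case (II), so that $E$ is the function field of a curve over $F_0$. Then $k_j(E/F_0)$ is zero for $j<2m-2$, it is $\Fp\,\xi$ for $j=2m-2$, and it is all of $k_j(F_0)$ for $j>2m-2$. If $p=2$, then $W(E/F_0)=\{0,\varphi\}+I^{2m-1}F_0$.
\end{corollary}

\begin{proof}
The cases $j\neq 2m-2$ follow from Proposition \ref{prop: orbit}, Lemma \ref{lem: isotropic} and Theorem \ref{thm: BGK}.

If $\zeta\in k_{2m-2}(E/F_0)$, then $\dlog\zeta=\lambda\sigma^{[m-1]}$ with $\lambda\in F_0$. Logarithmic forms are closed, so $d\lambda\wedge\sigma^{[m-1]}=0$. This forces $d\lambda=0$, that is, $\lambda=\mu^p$ for some $\mu\in F_0$. Logarithmic forms are also fixed by the Cartier operator, which sends $\mu^p\sigma^{[m-1]}$ to $\mu\sigma^{[m-1]}$. Hence $\mu=\mu^p$ and $\lambda\in\Fp$.

For $p=2$, the first paragraph of the proof of Theorem \ref{thm: witt} shows that $\varphi$ and $I^{2m-1}F_0$ die in $E$. The opposite inclusion follows from the computation of $k_*(E/F_0)$ and Kato's theorem.
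\end{proof}

\section{The graded Witt kernel}\label{sec: graded}

We now prove Theorem \ref{thmE}. We apply the construction of \S\ref{sub: mutations} in case (I), with $p=2$ and $m=r=3$. We take $S=\{e_1,f_1,e_2,f_2,e_3,f_3\}$, so that $G=\SL_2(\mathbb{F}_2)^3$ acts on $U=U_1\oplus U_2\oplus U_3$, where $U_i=\langle e_i,f_i\rangle$. We also take
\[
u_1=e_1+e_2,\qquad u_2=e_1+e_3,\qquad u_3=f_1+f_2+f_3 .
\]
Put $A_i=y(e_i)$, $B_i=y(f_i)$ and
\[
\varphi:=\pf{a_1,b_1}+\pf{a_2,b_2}+\pf{a_3,b_3}\in I^2F .
\]

\begin{lemma}\label{lem: three fold}
We have $\varphi_E=\pf{A_1,B_1,B_2}$ in $W(E)$.
\end{lemma}

\begin{proof}
Each mutation changes only one pair $(y_j(e_i),y_j(f_i))$. Up to the order of its two entries, it replaces a pair $(a,b)$ by $(a,bw^{\pm1})$, where $w=1+ta$ and $t\in E^2$. In $P_E$ we have $\delta(w)=t\,\delta(a)$, so $\pf{a,w}=0$ by Proposition \ref{prop: kappa}. Thus $\pf{a}\df{w}=\pf{a}$, and $\pf{a,bw^{\pm1}}=\pf{a,b}$. It follows that $\pf{a_i,b_i}=\pf{A_i,B_i}$ in $W(E)$.

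The elements $A_1A_2$, $A_1A_3$ and $B_1B_2B_3$ are squares in $E$. Therefore
\[
\varphi_E=\pf{A_1}\big(\df{1,B_1}+\df{1,B_2}+\df{1,B_1B_2}\big)=\pf{A_1,B_1,B_2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
By Lemma \ref{lem: three fold}, $\varphi_E\in I^3E$. Suppose that $\varphi+\psi\in W(E/F)$ for some $\psi\in I^3F$, and put $\omega=\ini_3\kappa(\psi)\in\Omega^3_F$. Then $\psi_E=\pf{A_1,B_1,B_2}$. So the element $\omega-\dlog\{A_1,B_1,B_2\}$ of $\Omega^3_K$ dies in $E$.

Let $\vol=\sigma_1\wedge\sigma_2\wedge\sigma_3$. By Proposition \ref{prop: orbit}(1) and Lemma \ref{lem: mutations}(1),
\[
\bar\omega\wedge g\Delta=g(e_1\wedge f_1\wedge f_2\wedge\Delta)=g(\vol)=\vol .
\]
Lemma \ref{lem: mutations}(3) now gives $\bar\omega\wedge\gamma\Delta=\vol$ for all $\gamma\in G$.

We add these equations over the subgroup $H=(\mathbb{Z}/3)^3$ of $G$. The right side becomes $27\vol=\vol\neq0$. On the left side, $\sum_{\gamma\in H}\gamma\Delta$ is an $H$-invariant element of
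\[
\ext^3U=\bigoplus_{i+j+l=3}\ext^iU_1\otimes\ext^jU_2\otimes\ext^lU_3 .
\]
In each nonzero summand one of the indices $i,j,l$ equals $1$, and the corresponding factor of $H$ has no nonzero invariants in that summand. So $\sum_{\gamma\in H}\gamma\Delta=0$, which is a contradiction.
\end{proof}

\end{document}
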